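\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{mthm}{Main Theorem 1}
\newtheorem*{mthmtwo}{Main Theorem 2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Open Problem}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\mathrm H}
\newcommand{\hh}{\mathrm h}
\newcommand{\lra}{\longrightarrow}

\title[Instanton Bundles on Ruled Fano 3-folds]{A Direct Construction of Instanton Bundles on\\ Ruled Fano 3-folds of Picard Rank 2 and Index 1}
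\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two existence theorems of Genc and Jardim for stable rank 2 $h$-instanton bundles on ruled Fano threefolds of Picard rank 2 and index 1. Every second Chern class in their first theorem is obtained from a single Serre construction, applied to sections of the ruling over lines. No elementary transformations or deformations of sheaves are needed, and one inequality gives stability on all five families of threefolds. The second theorem follows from a Wronskian argument, which works for every charge.
\end{abstract}

\maketitle

\section{Introduction}

Instanton bundles on $\bP^3$ originate in gauge theory \cite{ADHM}, and the simplest of them are obtained from skew lines by the Serre construction \cite{Har78}. The notion was carried over to Fano threefolds of Picard rank 1 by Faenzi \cite{F} and Kuznetsov \cite{K}, and to more general polarized varieties by Antonelli--Malaspina \cite{AM22} and Antonelli--Casnati \cite{AC23}.

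Genc and Jardim \cite{GJ} studied these bundles on the complex Fano threefolds $X_c=\bP(F_c)$, where $F_c$ is a rank 2 bundle on $\bP^2$ as in Table \ref{table}; the list comes from \cite{SW90}. Write $\pi\colon X_c\to\bP^2$ for the projection, $\xi$ for the tautological class, so that $\pi_*\cO_{X_c}(\xi)=F_c$, and $f$ for the pull-back of the class of a line. The polarization is $h=\xi+f$.

\begin{table}[ht]
\caption{The bundles $F_c$, with $c_1(F_c)=2$ and $c_2(F_c)=c$}\label{table}
\begin{tabular}{|c|c|}
\hline
$c$ & $F_c$\\ \hline
0 & $\cO_{\bP^2}\oplus\cO_{\bP^2}(2)$\\ \hline
1 & $\cO_{\bP^2}(1)^{\oplus2}$\\ \hline
2 & $0\to\cO_{\bP^2}(1)\to F_2\to\cI_{pt}(1)\to0$\\ \hline
3 & $0\to\cO_{\bP^2}(-1)^{\oplus2}\to\cO_{\bP^2}^{\oplus4}\to F_3\to0$\\ \hline
4 & $0\to\cO_{\bP^2}(-2)\to\cO_{\bP^2}^{\oplus3}\to F_4\to0$\\ \hline
\end{tabular}
\end{table}

Our purpose is to give simpler proofs of the two main theorems of \cite{GJ}. In the statements, $\cM_X(2,c_1,c_2)$ is the moduli space of $\mu$-stable rank 2 sheaves on $X$ with the indicated Chern classes.

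\begin{mthm}
Let $\beta\ge2$, and let $\alpha\ge6$ if $c\ge1$ and $\alpha\ge7$ if $c=0$. Then $(X_c,h)$ carries orientable, $\mu$-stable $h$-instanton bundles of rank 2 with $c_2=\alpha\xi f+\beta f^2$ and charge $3\alpha+\beta+c-21$. They are smooth points of $\cM_{X_c}(2,2\xi+3f,\alpha\xi f+\beta f^2)$, lying on a generically smooth irreducible component of dimension $10\alpha+4\beta+4c-62$. For $(c,\alpha,\beta)=(1,6,2)$ they are Ulrich.
\end{mthm}

The constant in the dimension is misprinted as $-21$ in the introduction of \cite{GJ}. The value $-62$ is the one in \cite[Theorem 6.4]{GJ}, where the result is proved; see also Lemma \ref{lem:dim} below.

\begin{mthmtwo}
Let $n\ge6$. Then $\cM_{X_c}(2,2\xi+3f,5\xi f+(n-c)f^2)$ has a non-empty, smooth, irreducible open subset of dimension $4n-12$ whose points are orientable, $\mu$-stable $h$-instanton bundles of charge $n-6$. For $n=6$ they are Ulrich.
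\end{mthmtwo}

The statement in \cite{GJ} is the case $n=l^2+2l+3$ with $l\ge1$, in which the charge is $(l-1)(l+3)$ and the dimension is $4l(l+2)$.

The original proof of Main Theorem 1 has two stages. The Serre construction, applied to disjoint curves of class $\xi f$, gives the case $\beta=2$; stability is checked with a Hoppe-type criterion, separately for $c=0$, $c=1$ and $c\ge2$. Then $\beta$ is raised one unit at a time, as in \cite{F,AM22}, by making an elementary transformation along a fibre of $\pi$ and deforming the result to a bundle. This second stage relies on a theory of rank 0 instantons and on a structure theorem for non-locally free instantons \cite[Sections 2, 3 and 6]{GJ}. The later work of Genc and Malaspina \cite{GM} on the threefolds $\bP(\cO_{\bP^2}\oplus\cO_{\bP^2}(e))$, which include $X_0$, also begins with curves of class $\xi f$ and treats the remaining Chern classes in a further step.

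We observe that the second stage can be omitted. If $\pi$ maps a curve $M$ isomorphically onto a line, then $\omega_M\simeq\cO_M(-2f)$, \emph{whatever the degree of $M$}. Curves of class $\xi f+kf^2$ with different values of $k$ can therefore be used together in one Serre construction, and this gives all $\beta\ge2$ at once. We also replace the case analysis for stability by one lower bound on the degree of a surface containing the curves.

The shape of the extension \eqref{eq:E} and the cohomology computations made with it follow \cite[Section 5]{GJ}. Disjoint rational curves of different classes were used on other polarized threefolds in \cite{CCGM21,CG}. For Main Theorem 2 we pull bundles back from $\bP^2$, as in \cite[Section 7]{GJ}; see also \cite{FLP} for Ulrich bundles on scrolls and \cite{GM} for all charges on $X_0$. Our proof that the pull-backs are stable adapts the differentiation argument behind the Grauert--M\"ulich theorem \cite[Chapter II, \S2]{OSS}. No result of \cite{GJ} is assumed.

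Section \ref{sec:general} contains the definitions and the standard tools. In Section \ref{sec:ruled} we construct the curves and study the surfaces containing them. Main Theorems 1 and 2 are proved in Sections \ref{sec:first} and \ref{sec:second}, and we end with a comment on the range $\beta\le1$.

\section{$h$-Instanton bundles on threefolds}\label{sec:general}

In this section $X$ is a smooth complex projective threefold and $\cO_X(h)$ is ample and globally generated. The slope of a torsion-free sheaf is $\mu(\cE)=c_1(\cE)h^2/\operatorname{rk}\cE$. A sheaf is \emph{acyclic} if all its cohomology groups, including $\HH^0$, vanish.

\begin{definition}[\cite{AC23,GJ}]
A rank 2 bundle $\cE$ on $X$ is an \emph{$h$-instanton of charge $k$} if
\begin{gather*}
\hh^0(\cE(-h))=\hh^1(\cE(-2h))=\hh^2(\cE(-2h))=\hh^3(\cE(-3h))=0,\\
\hh^1(\cE(-h))=\hh^2(\cE(-3h))=k.
\end{gather*}
It is \emph{orientable} if $c_1(\cE)=4h+K_X$, and \emph{Ulrich} if $\cE(-th)$ is acyclic for $t=1,2,3$.
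\end{definition}

\begin{lemma}\label{lem:criterion}
Let $\cE$ be an orientable rank 2 bundle such that $\cE(-2h)$ is acyclic and $\hh^i(\cE(-h))=0$ for $i\ne1$. Then $\cE$ is an $h$-instanton of charge $\hh^1(\cE(-h))$, and it is Ulrich if the charge is zero.
\end{lemma}

\begin{proof}
Since $\cE^\vee\simeq\cE(-4h-K_X)$, Serre duality gives $\hh^i(\cE(-3h))=\hh^{3-i}(\cE(-h))$.
\end{proof}

We use the following two standard results.

\begin{theorem}[Serre construction, {\cite[Theorem 1.1]{Ar07}}]\label{thm:serre}
Let $Z\subset X$ be a smooth, possibly disconnected curve with normal bundle $\cN_Z$. Let $\cL$ be a line bundle on $X$ with $\cL|_Z\simeq\det\cN_Z$ and $\HH^2(\cL^\vee)=0$. Then there is a rank 2 bundle $\cF$ with determinant $\cL$ and a section whose zero scheme is $Z$. In particular, $c_2(\cF)=[Z]$, $\cF|_Z\simeq\cN_Z$, and there is an exact sequence $0\to\cO_X\to\cF\to\cI_Z\otimes\cL\to0$.
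\end{theorem}

\begin{theorem}[{\cite[Corollary 4.5.2]{HL10}}]\label{thm:smooth}
If $\cE$ is a stable sheaf on a polarized projective variety and $\Ext^2(\cE,\cE)=0$, then the moduli space of stable sheaves is smooth at $\cE$, of dimension $\dim\Ext^1(\cE,\cE)$.
\end{theorem}

Recall also that a saturated rank 1 subsheaf of a bundle on a smooth variety is invertible. Thus $\mu$-stability of a rank 2 bundle may be tested on saturated invertible subsheaves.

\section{The ruled threefolds $X_c$ and their sections over lines}\label{sec:ruled}

From now on $X=X_c$ and $F=F_c$, with $0\le c\le4$. Table \ref{table} shows that $F$ is globally generated, that $\hh^0(F)=7-c$ and $\hh^1(F)=\hh^2(F)=0$, and that
\begin{equation}\label{eq:m}
\hh^0(F(-m))=0\quad\text{if $m\ge3$, or if $m=2$ and $c\ge1$.}
\end{equation}
In particular, $\xi$ and $f$ are nef. We have $K_X=-2\xi-f$ and
\[
\xi^2=2\xi f-cf^2,\qquad f^3=0,\qquad \xi f^2=1,\qquad \xi^2f=2.
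\]
It follows that
\begin{equation}\label{eq:h2}
h^2=\xi^2+2\xi f+f^2=4\xi f+(1-c)f^2,\qquad \xi h^2=9-c,\qquad fh^2=4.
\end{equation}

Let $G$ be a bundle on $\bP^2$. By \cite[Exercise III.8.4]{Har77}, $(\pi^*G)(-\xi)$ is acyclic, and $\HH^i((\pi^*G)(a\xi))=\HH^i(G\otimes S^aF)$ for $a\ge0$. Hence
\begin{equation}\label{eq:acyclic}
\cO_X(f-\xi),\ \ \cO_X(-f),\ \ \cO_X(-2f),\ \ \cO_X(-2\xi),\ \ \cO_X(f-2\xi)\quad\text{are acyclic,}
\end{equation}
the last two being Serre dual to the preceding two. Moreover,
\begin{equation}\label{eq:H2}
\hh^2(\cO_X)=\hh^2(\cO_X(2\xi-f))=0,
\end{equation}
because $(S^2F)(-1)$ is a quotient of a sum of copies of $\cO_{\bP^2}(-1)$ and $\HH^2$ is right exact on $\bP^2$.

\begin{lemma}\label{lem:dim}
Let $\cE$ be a $\mu$-stable rank 2 bundle on $X$ with $c_1=2\xi+3f$, $c_2=\alpha\xi f+\beta f^2$ and $\Ext^2(\cE,\cE)=0$. Then $\dim\Ext^1(\cE,\cE)=10\alpha+4\beta+4c-62$.
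\end{lemma}

\begin{proof}
Stability gives $\Hom(\cE,\cE)=\mathbb C$ and, as $K_Xh^2<0$, also $\Ext^3(\cE,\cE)=\Hom(\cE,\cE(K_X))^*=0$. The Chern character of $\cE\otimes\cE^\vee$ is $4-\Delta$, where
\[
\Delta=4c_2-c_1^2=(4\alpha-20)\xi f+(4\beta+4c-9)f^2.
\]
By Riemann--Roch, $1-\dim\Ext^1(\cE,\cE)=4+K_X\Delta/2$. Now use $K_X\xi f=-5$ and $K_Xf^2=-2$.
\end{proof}

We turn to the curves. Fix $m$ as in \eqref{eq:m} and integers $k_1=0$ and $k_2,\dots,k_m\ge0$. Choose distinct lines $\ell_1,\dots,\ell_m\subset\bP^2$ and put $S_i=\pi^{-1}(\ell_i)\in|f|$.

\begin{lemma}\label{lem:curves}
There are pairwise disjoint curves $M_i\in|\cO_{S_i}(\xi+k_if)|$ such that $\pi$ maps $M_i$ isomorphically onto $\ell_i$. Their union $Z$ satisfies $\det\cN_Z\simeq\cO_Z(2\xi-f)$ and $\hh^1(\cN_Z)=0$.
\end{lemma}

\begin{proof}
The bundle $F(k_i)|_{\ell_i}$ is globally generated of rank 2 on a curve, so its general section vanishes nowhere. The corresponding divisor $M_i\subset S_i$ is then a section of $S_i\to\ell_i$. Choose these curves one after another. Each earlier curve meets $S_i$ in a single point, and a general $M_i$ avoids these points because its linear system has no base points.

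The class of $M_i$ is $\xi f+k_if^2$, so
\begin{equation}\label{eq:degrees}
f\cdot M_i=1,\qquad \xi\cdot M_i=k_i+2.
\end{equation}
Thus $\omega_Z\simeq\cO_Z(-2f)$, and adjunction gives $\det\cN_Z\simeq\cO_Z(-2f-K_X)=\cO_Z(2\xi-f)$. Finally, the inclusions $M_i\subset S_i\subset X$ give an exact sequence
\[
0\lra\cO_{\bP^1}(2k_i+2)\lra\cN_{M_i}\lra\cO_{\bP^1}(1)\lra0,
\]
so $\hh^1(\cN_Z)=0$.
\end{proof}

The next lemma will provide both the vanishing of $\HH^0(\cE(-h))$ and stability.

\begin{lemma}\label{lem:surfaces}
Let $D$ be an effective divisor containing $Z$. Then
\begin{enumerate}
\item $D$ is not linearly equivalent to $\xi$;
\item $Dh^2\ge8-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i$, either $S_i\subset D$, or $D|_{S_i}-M_i$ is an effective (possibly zero) divisor on $S_i$.

(1) Suppose that $D\sim\xi$. If $S_1\not\subset D$, then $D|_{S_1}-M_1$ is effective and linearly trivial, so $D\cap S_1=M_1$. This is impossible, since the point $M_2\cap S_1$ lies on $D$ but not on $M_1$. Therefore $D=S_1+D'$, where $D'\sim\xi-f$ is effective and contains $M_2,\dots,M_m$. For $i\ge2$ the class $D'|_{S_i}-M_i\sim-(k_i+1)f|_{S_i}$ is not effective, so $S_i\subset D'$. Hence $D-\sum_iS_i\sim\xi-mf$ is effective, contradicting \eqref{eq:m}.

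(2) Put $a=Df^2\ge0$ and $u=D\xi f$. If $D$ contains every $S_i$, then $u\ge\sum_iS_i\xi f=m\ge2$. If $S_i\not\subset D$ for some $i$, then $u=\xi\cdot D|_{S_i}\ge\xi\cdot M_i\ge2$. So $u\ge2$ in both cases. As $D\xi^2\ge0$, the two expressions for $h^2$ in \eqref{eq:h2} give
\[
Dh^2\ge4+a\qquad\text{and}\qquad Dh^2\ge8+(1-c)a.
\]
The first bound is at least $8-c$ when $a,c\ge2$, and the second is at least $8-c$ otherwise.
\end{proof}

\section{Rank 2 $h$-instanton bundles with $\alpha\ge6$}\label{sec:first}

Let $\alpha,\beta$ be as in Main Theorem 1. Then $m=\alpha-4$ satisfies the condition in \eqref{eq:m}. Take $Z$ as in Lemma \ref{lem:curves} with $\sum_ik_i=\beta-2$; for instance, let $k_m=\beta-2$ and let the other $k_i$ be zero. By \eqref{eq:acyclic}, Theorem \ref{thm:serre} applies with $\cL=\cO_X(2\xi-f)$. It gives a bundle $\cF$ with $\cF|_Z\simeq\cN_Z$, whose twist $\cE:=\cF(2f)$ fits into
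\begin{equation}\label{eq:E}
0\lra\cO_X(2f)\lra\cE\lra\cI_Z(2\xi+f)\lra0.
\end{equation}
We have $c_1(\cE)=2\xi+3f=4h+K_X$, so $\cE$ is orientable, and
\[
c_2(\cE)=[Z]+2f(2\xi+f)=\alpha\xi f+\beta f^2.
\]

\begin{proposition}\label{prop:instanton}
The bundle $\cE$ is a $\mu$-stable $h$-instanton of charge $3\alpha+\beta+c-21$. It is Ulrich when this number is zero.
\end{proposition}

\begin{proof}
Twisting \eqref{eq:E} and using \eqref{eq:acyclic}, we find for all $i$ that
\[
\HH^i(\cE(-2h))\simeq\HH^i(\cI_Z(-f)),\qquad \HH^i(\cE(-h))\simeq\HH^i(\cI_Z(\xi)).
\]
Both $\cO_X(-f)$ and $\cO_{M_j}(-f)\simeq\cO_{\bP^1}(-1)$ are acyclic, hence so is $\cE(-2h)$. The sheaves $\cO_X(\xi)$ and $\cO_Z(\xi)$ have no higher cohomology, and $\hh^0(\cI_Z(\xi))=0$ by Lemma \ref{lem:surfaces}(1). So $\hh^i(\cE(-h))=0$ for $i\ne1$, and by \eqref{eq:degrees}
\[
\hh^1(\cE(-h))=\hh^0(\cO_Z(\xi))-\hh^0(F)=(3m+\beta-2)-(7-c)=3\alpha+\beta+c-21.
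\]
Lemma \ref{lem:criterion} now gives every assertion except stability.

By \eqref{eq:h2}, $\mu(\cE)=15-c$. Let $\cO_X(A)\subset\cE$ be an invertible subsheaf. If it is contained in $\cO_X(2f)$, then $Ah^2\le8<\mu(\cE)$. Otherwise it maps non-trivially to $\cI_Z(2\xi+f)$, so $Z$ lies on an effective divisor of class $2\xi+f-A$. Lemma \ref{lem:surfaces}(2) then gives
\[
Ah^2\le(2\xi+f)h^2-(8-c)=14-c<\mu(\cE).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:ext}
We have $\Ext^2(\cE,\cE)=0$.
\end{proposition}

\begin{proof}
Tensoring \eqref{eq:E} with $\cE^\vee\simeq\cF(-2\xi-f)$ gives
\[
0\lra\cF(f-2\xi)\lra\cE\otimes\cE^\vee\lra\cI_Z\otimes\cF\lra0.
\]
We show that the outer terms have no $\HH^2$. Every bundle $V$ on $X$ satisfies $\hh^2(\cI_Z\otimes V)\le\hh^1(V|_Z)+\hh^2(V)$. Combining this with twists of \eqref{eq:E}, we obtain
\begin{align*}
\hh^2(\cF(f-2\xi))&\le\hh^2(\cO_X(f-2\xi))+\hh^1(\cO_Z)+\hh^2(\cO_X),\\
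\hh^2(\cF)&\le\hh^2(\cO_X)+\hh^1(\cO_Z(2\xi-f))+\hh^2(\cO_X(2\xi-f)),\\
\hh^2(\cI_Z\otimes\cF)&\le\hh^1(\cN_Z)+\hh^2(\cF).
\end{align*}
The first two right-hand sides vanish by \eqref{eq:acyclic} and \eqref{eq:H2}, since $M_i\simeq\bP^1$ and $(2\xi-f)\cdot M_i=2k_i+3>0$. The third then vanishes by Lemma \ref{lem:curves}.
\end{proof}

\begin{proof}[Proof of Main Theorem 1]
Proposition \ref{prop:instanton} provides the bundles, and the charge is zero for $(c,\alpha,\beta)=(1,6,2)$. By Proposition \ref{prop:ext}, Theorem \ref{thm:smooth} and Lemma \ref{lem:dim}, the moduli space is smooth at $\cE$ of dimension $10\alpha+4\beta+4c-62$. So $\cE$ lies on a unique irreducible component, which is generically smooth of that dimension.
\end{proof}

\section{The series of instanton bundles with $\alpha=5$}\label{sec:second}

Fix $n\ge6$. Let $U_n$ be the set of isomorphism classes of rank 2 bundles $G$ on $\bP^2$ with $c_1(G)=3$, $c_2(G)=n$ and $\hh^0(G(-1))=0$. Such bundles are $\mu$-stable, and $U_n$ is open in $\cM_{\bP^2}(2,3,n)$ by semicontinuity.

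To see that $U_n$ is non-empty, take a set $W$ of $n$ points not lying on a conic. By the Cayley--Bacharach criterion \cite[Theorem 5.1.1]{HL10}, a locally free extension
\[
0\lra\cO_{\bP^2}\lra G\lra\cI_W(3)\lra0
\]
exists if every section of $\omega_{\bP^2}(3)$ vanishing at $n-1$ points of $W$ vanishes on $W$. This holds because $\omega_{\bP^2}(3)$ is trivial. The resulting bundle lies in $U_n$ and has $\chi(G(-1))=6-n$. The latter equality depends only on the Chern classes, so it holds throughout $U_n$.

\begin{proposition}\label{prop:pullback}
For $G\in U_n$, the bundle $\cG=(\pi^*G)(\xi)$ is an orientable, $\mu$-stable $h$-instanton with $c_2(\cG)=5\xi f+(n-c)f^2$ and charge $n-6$. It is Ulrich when $n=6$.
\end{proposition}

\begin{proof}
We have $c_1(\cG)=2\xi+3f$ and $c_2(\cG)=\xi^2+3\xi f+nf^2=5\xi f+(n-c)f^2$. The bundle $\cG(-2h)=\pi^*(G(-2))(-\xi)$ is acyclic, and $\HH^i(\cG(-h))=\HH^i(G(-1))$. Since $\hh^0(G(-1))=0$ and $\hh^2(G(-1))=\hh^0(G(-5))=0$, Lemma \ref{lem:criterion} applies, with charge $n-6$.

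It remains to prove that $\pi^*G$, which has slope 6, is $\mu$-stable. Let $\cO_X(A)\subset\pi^*G$ be a saturated invertible subsheaf. In local trivializations of $\cO_X(A)$ on $X$ and of $G$ on $\bP^2$, the inclusion is a pair of functions $(s_1,s_2)$. Consider the Wronskian
\[
w=s_1\,ds_2-s_2\,ds_1,
\]
where $d\colon\cO_X\to\Omega_{X/\bP^2}\simeq\cO_X(2f-2\xi)$ is the derivative along the fibres. Multiplying $(s_1,s_2)$ by a unit $g$ multiplies $w$ by $g^2$. A transition matrix of $G$ is constant along the fibres, so it multiplies $w$ by its determinant. Thus $w$ is a global section of
\[
\pi^*(\det G)\otimes\Omega_{X/\bP^2}(-2A)\simeq\cO_X(5f-2\xi-2A).
\]
If $w\ne0$, then $Ah^2\le(5f-2\xi)h^2/2=c+1<6$.

Suppose that $w=0$. By saturation, the common zeros of $s_1$ and $s_2$ have codimension at least 2, so they miss a general fibre of $\pi$. On that fibre $[s_1:s_2]$ is constant, so $\cO_X(A)$ restricts to the trivial bundle. Hence $A\sim bf$ for some $b$, and $\hh^0(G(-b))\ne0$. This forces $b\le0$, and $Ah^2\le0<6$.
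\end{proof}

\begin{proof}[Proof of Main Theorem 2]
For $G\in U_n$ the projection formula gives $\Ext^i(\cG,\cG)\simeq\Ext^i(G,G)$, and $\Ext^2(G,G)=\Hom(G,G(-3))^*=0$ by stability. By Theorem \ref{thm:smooth}, $U_n$ at $G$ and the moduli space on $X$ at $\cG$ are smooth of the same dimension. This dimension is $4n-12$ by Lemma \ref{lem:dim}.

The assignment $G\mapsto\cG$ is defined in families, so it is a morphism. It is injective because $G\simeq\pi_*(\cG(-\xi))$. By Zariski's Main Theorem, an injective morphism between smooth complex varieties of the same dimension is an open immersion. In view of Proposition \ref{prop:pullback}, the image of any connected component of $U_n$ is the required open subset.
\end{proof}

We finish with a partial answer to \cite[Open Problem 1]{GJ}, which asks for examples with $\beta\le1$. It is not needed for the proofs above.

\begin{remark}
The conclusions of Main Theorem 1 also hold for $c\ge1$, $\alpha\ge7$ and $\beta\ge7-\alpha$. Here $m\ge3$, and $F$ is $\mu$-semistable by \eqref{eq:m}. By the Grauert--M\"ulich theorem \cite[Chapter II, \S2]{OSS}, we may choose the lines so that $F|_{\ell_i}\simeq\cO_{\bP^1}(1)^{\oplus2}$. Lemma \ref{lem:curves} then holds, with the same proof, for $k_1=0$ and $k_2,\dots,k_m\ge-1$. The proof of Lemma \ref{lem:surfaces} needs two changes.
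\begin{itemize}
\item In (1), if $k_i=-1$ and $S_i\not\subset D'$, then $D'\cap S_i=M_i$. This is impossible, since $D'$ contains the point $M_j\cap S_i$ for $j\ne1,i$.
\item In (2), if $S_1\not\subset D$, then $u\ge\xi\cdot M_1=2$. Otherwise $D=S_1+D'$ with $M_2\subset D'$. Then $D'\xi f\ge1$, whether or not $S_2\subset D'$, so again $u\ge2$.
\end{itemize}
Section \ref{sec:first} applies unchanged, and $\beta=2+\sum_ik_i$ takes every value $\ge3-m=7-\alpha$.
\end{remark}

\begin{problem}
For given $c$ and $\alpha\ge6$, determine the least $\beta$ for which $X_c$ carries an orientable, $\mu$-stable $h$-instanton bundle of rank 2 with $c_2=\alpha\xi f+\beta f^2$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AC23} V. Antonelli and G. Casnati, \emph{Instanton sheaves on projective schemes}, J. Pure Appl. Algebra \textbf{227} (2023); arXiv:2205.04767.

\bibitem{AM22} V. Antonelli and F. Malaspina, \emph{$H$-instanton bundles on three-dimensional polarized projective varieties}, J. Algebra \textbf{598} (2022); arXiv:2007.04164.

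\bibitem{Ar07} E. Arrondo, \emph{A home-made Hartshorne--Serre correspondence}, Rev. Mat. Complut. \textbf{20} (2007), 423--443.

\bibitem{ADHM} M. F. Atiyah, V. G. Drinfeld, N. J. Hitchin and Yu. I. Manin, \emph{Construction of instantons}, Phys. Lett. A \textbf{65} (1978), 185--187.

\bibitem{CCGM21} G. Casnati, E. Coskun, O. Genc and F. Malaspina, \emph{Instanton bundles on the blow-up of the projective 3-space at a point}, Michigan Math. J. \textbf{70} (2021); arXiv:1909.10281.

\bibitem{CG} G. Casnati and O. Genc, \emph{Instanton bundles on two Fano threefolds of index 1}, arXiv:2004.03415.

\bibitem{F} D. Faenzi, \emph{Even and odd instanton bundles on Fano threefolds of Picard number one}, Manuscripta Math. \textbf{144} (2014), 199--239.

\bibitem{FLP} M. L. Fania, M. Lelli-Chiesa and J. Pons-Llopis, \emph{Ulrich bundles on three dimensional scrolls}, arXiv:1808.00074.

\bibitem{GJ} O. Genc and M. Jardim, \emph{Instanton sheaves on ruled Fano 3-folds of Picard rank 2 and index 1}, arXiv:2410.22005. References are to the arXiv text.

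\bibitem{GM} O. Genc and F. Malaspina, \emph{$H$-instanton bundles on three-dimensional smooth toric varieties with Picard number two}, arXiv:2602.07155.

\bibitem{Har77} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Har78} R. Hartshorne, \emph{Stable vector bundles of rank 2 on $\bP^3$}, Math. Ann. \textbf{238} (1978), 229--280.

\bibitem{HL10} D. Huybrechts and M. Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{K} A. Kuznetsov, \emph{Instanton bundles on Fano threefolds}, Cent. Eur. J. Math. \textbf{10} (2012), 1198--1231.

\bibitem{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector Bundles on Complex Projective Spaces}, Progress in Mathematics 3, Birkh\"auser, 1980.

\bibitem{SW90} M. Szurek and J. A. Wi\'sniewski, \emph{Fano bundles of rank 2 on surfaces}, Compositio Math. \textbf{76} (1990), 295--305.

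\end{thebibliography}

\end{document}
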